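\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\ex}{\mathrm{ex}}

\title{Explicit Codes Beyond the Gilbert--Varshamov Bound\\ in Ulam Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of permutations of $[n]$ has Ulam distance at least $n-\ell$ if no two of its members have a common subsequence longer than $\ell$. Such a set has at most $(\ell+1)!$ members (the Singleton bound), and greedy choice gives at least $(\ell+1)!/\binom{n}{\ell+1}$ members (the Gilbert--Varshamov bound). We show that for every $\eta>0$ there is an $\varepsilon>0$ such that, whenever $n^{5/7+\eta}\le \ell\le\varepsilon n$, there is an \emph{explicit} such set with at least $(\ell+1)!/\binom{n}{\ell+1}^{1/2+\eta}$ members. At every fixed relative distance close enough to $1$, this exceeds the Gilbert--Varshamov bound by an exponential factor.\vspace{0.15cm}

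At every fixed relative distance $\delta\in(0,1)$, the same construction is within a factor $2^{O(n)}$ of the Singleton bound, and so has rate $1-\delta-O(1/\log n)$. The codes can be encoded, and decoded up to half of the designed distance, in deterministic $\poly(n)$ time.\vspace{0.15cm}

Goldenberg, Habib, and Karthik gave explicit codes of relative distance near $1$ with a small constant rate, decodable up to a quarter of the distance. They asked for explicit codes that match random codes, and for a larger decoding radius.
\end{abstract}
\clearpage

\section{Introduction}
Codes whose codewords are permutations go back to Slepian~\cite{Sle65}. When an error removes a symbol and reinserts it elsewhere, the appropriate metric is the Ulam metric, in which two permutations of $[n]$ with a longest common subsequence of length $\ell$ are at distance $n-\ell$. A code with $M$ codewords and minimum distance $\delta n$ has \emph{relative distance} $\delta$ and \emph{rate} $\log M/\log(n!)$.

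Motivated by flash memories, Farnoud, Skachek, and Milenkovic~\cite{FSM13} proved that the largest size $A(n,n-\ell)$ of a code of Ulam distance at least $n-\ell$ satisfies
\begin{equation}\label{eq:classical}
\frac{(\ell+1)!}{\binom{n}{\ell+1}}\ \le\ A(n,n-\ell)\ \le\ (\ell+1)!.
\end{equation}
The right side is the Singleton bound. The left side is the Gilbert--Varshamov (GV) bound, which is also, up to a constant factor, what random sampling with expurgation guarantees. Both bounds give rate $1-\delta+o(1)$ at a fixed relative distance $\delta$, but they are exponentially far apart. When $\ell=n^{\gamma}$ with $\gamma<1$, even their logarithms differ in the leading term.

Explicit constructions have been much weaker. Building on work of Goldreich and Wigderson~\cite{GW23}, Goldenberg, Habib, and Karthik~\cite{GHK24} constructed, for each large constant $q$ and each $n$ that is a power of $q$, codes of relative distance $1-1/\poly(q)$ and rate $1/\poly(q)$. Their decoder works up to a quarter of the distance. They left two questions: can an explicit construction reach the parameters of random codes, and can the decoding radius be enlarged?

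\subsection{Our Contribution}
We show that, as the relative distance approaches $1$, explicit codes can be far larger than the GV bound, and that they can be decoded up to half of the designed distance.

\begin{theorem}\label{thm:main}
For every $\eta>0$ there is a constant $c>0$ such that, for all integers $n,\ell$ with $n^{5/7+\eta}\le\ell<n$, there is an injective function $S\colon[M]\to\mathcal S_n$ with the following properties.
\begin{itemize}
\item $M\ge\left(c\,\ell\cdot(\ell/n)^{1/2+\eta}\right)^{\ell}$.
\item Distinct codewords are at Ulam distance at least $n-\ell$.
\item Given $n$, $\ell$, and $x\in[M]$, one can compute $S(x)$ in $\poly(n)$ time.
\item Given $n$, $\ell$, and a string obtained from $S(x)$ by fewer than $n-\ell$ insertions and deletions, one can compute $x$ in $\poly(n)$ time. In particular, $x$ can be recovered from any permutation at Ulam distance less than $(n-\ell)/2$ from $S(x)$.
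\end{itemize}
Both algorithms are deterministic, and the polynomials depend only on $\eta$.
\end{theorem}

At every fixed relative distance $\delta\in(0,1)$, and for all large $n$, these codes have size $(\ell+1)!/2^{O(n)}$ and rate $1-\delta-O(1/\log n)$. The GV bound is $\ell^\ell(\ell/n)^{\ell}$ up to a factor $2^{O(\ell)}$, so for small $\ell/n$ the theorem closes almost half of the gap in~\eqref{eq:classical} on the logarithmic scale.

\begin{corollary}\label{cor:gv}
For every $\eta>0$ there is an $\varepsilon>0$ such that, for $n^{5/7+\eta}\le\ell\le\varepsilon n$, there is a code with the last three properties of Theorem~\ref{thm:main} and
\[M\ \ge\ \frac{(\ell+1)!}{\binom{n}{\ell+1}^{1/2+\eta}}.\]
\end{corollary}

For $\ell=\lceil n^\gamma\rceil$ with $5/7<\gamma<1$, the gain is in the leading term. The ratio $\log M/(\ell\log n)$ tends to $2\gamma-1$ for the GV bound and to $\gamma$ for the Singleton bound, while our codes come arbitrarily close to $(3\gamma-1)/2$.

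Here is the idea of the construction. Color the $n$ symbols with $k$ colors, and lay out a row of about $n$ slots, with $Q\approx n/k$ slots of each color. A word in $[Q]^n$ tells each symbol which slot of its color to occupy, and reading the row gives a permutation. In a common subsequence of two such permutations, a symbol occupies either the same slot in both or two different slots of the same color. Symbols of the first kind are Hamming agreements between the two words. An algebraic geometry (AG) code limits their number to $\ell$ while having nearly $Q^\ell$ codewords, far more than a random code. Symbols of the second kind match the color pattern of the row against itself. We build a pattern that allows only about $nk^{-2/3}$ such matches. We can therefore take $k\approx(n/\ell)^{3/2}$, which gives $Q\approx\ell\sqrt{\ell/n}$.

Three further ideas are needed. First, many symbols could crowd into one slot. We prevent this by letting a message be a coset, from which the encoder picks a well-spread word. Second, each match of the second kind costs $\log Q$ bits, which is too much when $n/\ell$ is constant. We therefore specify slots digit by digit, over rapidly growing alphabets, and use the earlier digits as additional colors for the later ones. Third, the decoder can afford very little slack. A halving argument shows that logarithmically many rounds of alignment are enough.

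\subsection{Related Works}
Levenshtein~\cite{Lev92} constructed optimal codes of Ulam distance $2$. The bounds~\eqref{eq:classical} were refined in~\cite{GLRS15}. For constant distance, Wang, Nguyen, Chee, and Vu~\cite{WNCV24} improved the GV bound by a factor of order $\log n$, and gave decodable codes for $t$ deletions with $(3t-1+o(1))\log n$ bits of redundancy. Systematic codes for $t$ deletions appear in~\cite{WBNVW26}. At the other extreme, Beame, Blais, and Huynh-Ngoc~\cite{BBH09} and Bukh and Zhou~\cite{BZ16} constructed small families of permutations whose common subsequences have length $O(n^{1/3})$. The quadratic orderings in Section~\ref{sec:frame} are adapted from these two papers. Substituting permutations for the letters of a string with few self-matches is also done in~\cite{BZ16}.

Using such strings to turn insertions and deletions into Hamming errors, and decoding by repeated alignment, are ideas of Haeupler and Shahrasbi~\cite{HS21}. That AG codes beat the GV bound in the Hamming metric is due to Tsfasman, Vl\u{a}du\c{t}, and Zink~\cite{TVZ82}. Section~\ref{sec:compare} compares our construction with that of~\cite{GHK24}.

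\section{Notations}
We write $[n]=\{0,\ldots,n-1\}$, and $\mathcal S_n$ for the set of permutations of $[n]$, regarded as strings. Strings are indexed from $0$, and logarithms are to base $2$. The length of a longest common subsequence of $x$ and $y$ is $L(x,y)$. The least number of insertions and deletions that turn $x$ into $y$ is $|x|+|y|-2L(x,y)$, which for permutations is twice the Ulam distance.

A \emph{chain} is a set of pairs, any two of which are comparable in the coordinatewise order. A chain in $[N]^2$ has fewer than $2N$ elements. A \emph{repeat} of a string $w$ is a pair $(i,j)$ with $i\ne j$ and $w[i]=w[j]$. A \emph{self-matching} of $w$ is a sequence of repeats that is strictly increasing in both coordinates, and $\mu(w)$ is the largest size of one. Deleting letters from $w$ cannot increase $\mu(w)$.

\begin{obs}\label{obs:chain}
A chain of repeats of $w$ has at most $3\mu(w)$ elements.
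\end{obs}
\begin{proof}
List the chain in increasing order. The first element, together with the elements that exceed their predecessor in both coordinates, forms a self-matching. If $(i,j')$ has predecessor $(i,j)$, then $(j,j')$ is a repeat. The repeats obtained in this way satisfy $j_1<j_1'\le j_2<j_2'\le\cdots$, so they also form a self-matching. The elements that share their second coordinate with their predecessor are handled symmetrically.
\end{proof}

\section{Construction of the Code}\label{sec:construction}
Fix an integer $t\ge1$ and prime powers $q_1,\ldots,q_h$ with product $Q\le n$. Their values are chosen in Section~\ref{sec:params}. Put $k=\lceil n/Q\rceil$. The \emph{color} of a symbol $s\in[n]$ is $s\bmod k$, so at most $Q$ symbols have any one color. An \emph{address} is an element of $X=\F_{q_1}\times\cdots\times\F_{q_h}$, and its coordinates are its \emph{digits}.

The construction has two ingredients. The first is a \emph{frame} $\Phi$, which is a string containing each element of $[k]\times X$ exactly once. We call the positions of $\Phi$ \emph{slots}. For $0\le i\le h$, let $\Phi^{(i)}$ be the string that keeps, in each slot, only the color and the first $i$ digits of the address.

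The second ingredient consists of linear \emph{address codes} $Z_i\subseteq C_i\subseteq\F_{q_i}^n$ for $1\le i\le h$, with coordinates indexed by the symbols. We require the projection of $Z_i$ to any $t+1$ coordinates to be surjective.

A message is an element of $\prod_i C_i/Z_i$. By fixing bases, we identify this set with $[M]$. A message $x$ is encoded as follows.
\begin{enumerate}
\item For each $i$, choose a word $c^{(i)}$ in the $i^{\text{th}}$ coset of $x$, using Claim~\ref{claim:load} below.
\item Place each symbol $s$ in the slot where $\Phi$ has the letter $(s\bmod k,\,c^{(1)}[s],\ldots,c^{(h)}[s])$.
\item Let $S(x)$ list the symbols in the order of their slots, with symbols in the same slot listed in increasing order.
\end{enumerate}
We write $\load(s)$ for the number of symbols in the slot of $s$, including $s$ itself.

\begin{claim}\label{claim:load}
For every message, one can deterministically find in time $n^{O(t)}$ words $c^{(1)},\ldots,c^{(h)}$ in its cosets such that $\sum_s\load(s)^t\le(t+1)^{t+1}n$.
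\end{claim}
\begin{proof}
The sum counts the tuples $(s_0,\ldots,s_t)$ of symbols that lie in one slot. Choose the words independently and uniformly from their cosets. Any $t+1$ distinct symbols then have independent uniform addresses. Hence a tuple of a single color with $j$ distinct entries is counted with probability $Q^{1-j}$, and other tuples are never counted. There are at most $(t+1)^{t+1}$ patterns of equalities among the entries. A pattern with $j$ distinct entries is realized by at most $nQ^{j-1}$ tuples of a single color. So the expectation of the sum is at most $(t+1)^{t+1}n$.

Write $c^{(i)}$ as a fixed representative plus a linear combination of a basis of $Z_i$. Fix the coefficients one at a time, choosing among the $q_i\le n$ values one that minimizes the conditional expectation. The event that a given tuple is counted is described by one linear system for each $i$, so its conditional probability can be computed by Gaussian elimination.
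\end{proof}

\section{Parameters of the Code}\label{sec:params}
We now prove the first three items of Theorem~\ref{thm:main}. The ingredients are supplied by the next two claims, which are proved in Sections~\ref{sec:frame} and~\ref{sec:ag}.

\begin{claim}\label{claim:frame}
Fix $\beta>0$. If $q_1,\ldots,q_h$ are powers of $4$ and $k\le Q$, then one can construct in $\poly(Q)$ time a frame with
\[\mu(\Phi^{(0)})=O_\beta\big(Qk^{1/3+\beta}\big)\qquad\text{and}\qquad\mu(\Phi^{(i)})\le66\,kQ\,q_i^{-1/4}\quad(1\le i\le h).\]
\end{claim}

\begin{claim}\label{claim:ag}
Let $q$ be a power of $4$ with $64\le q\le n$, and let $g=\lceil4n/\sqrt q\rceil$. One can construct in $\poly(n)$ time linear codes $A_0\subseteq A_1\subseteq\cdots\subseteq A_{n-1}\subseteq\F_q^n$ such that:
\begin{itemize}
\item[(a)] a nonzero word of $A_u$ has at most $u$ zero coordinates;
\item[(b)] $u+1-g\le\dim A_u\le u+1$;
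\item[(c)] if $u+v<n$, the coordinatewise product of a word of $A_u$ and a word of $A_v$ lies in $A_{u+v}$;
\item[(d)] if $u\ge2g+t$, the projection of $A_u$ to any $t+1$ coordinates is surjective.
\end{itemize}
\end{claim}

We may assume $\eta<2/7$, since otherwise the theorem is vacuous. Put
\[\kappa=n/\ell,\qquad\beta=\eta/9,\qquad t=\lceil1/\beta\rceil.\]
Let $K\ge64$ be a sufficiently large constant depending on $\eta$. Until Section~\ref{sec:frame}, implied constants depend on $\eta$ but not on $K$. We may also assume $n^{2\eta}\ge32K^2$, because the finitely many smaller $n$ are covered by $M=1$ once $c$ is small enough.

\paragraph{The alphabets.}
Let $Q$ be the largest power of $4$ that is at most $n/(K\kappa^{3/2+\eta})$. From $\kappa\le n^{2/7-\eta}$ we get $\kappa^{7/2+2\eta}\le n^{1-2\eta}$, and so $Q\ge n^{2\eta}\kappa^{2+\eta}/(4K)\ge8K\kappa^{2+\eta}$. This is the only use of the lower bound on $\ell$. It follows that $k=\lceil n/Q\rceil$ satisfies
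\begin{equation}\label{eq:k}
K\kappa^{3/2+\eta}\le k\le8K\kappa^{3/2+\eta}\le Q\qquad\text{and}\qquad kQ\le2n.
\end{equation}
Let $q_*$ be the least power of $4$ that is at least $(K\kappa)^{16}$. If $Q<q_*$, put $h=1$ and $q_1=Q$. Otherwise let $h$ be the largest integer with $q_*^{2^h-1}\le Q$, put $q_i=q_*^{2^{i-1}}$ for $i<h$, and put $q_h=Q/(q_1\cdots q_{h-1})$. In both cases
\begin{equation}\label{eq:q}
K\kappa^{2+\eta}\le q_1\le q_*^3\qquad\text{and}\qquad q_{i-1}^2\le q_i\le q_{i-1}^6\quad(2\le i\le h).
\end{equation}
Moreover $h\le\log\log n$, and $q_1=q_*$ whenever $h\ge2$. We take $\Phi$ from Claim~\ref{claim:frame}.

\paragraph{The error terms.}
For a constant $B\ge1$ depending only on $\eta$, define
\[\lambda_1=\lceil k^\beta\rceil,\quad\theta_1=Bk^{-2/3+2\beta},\qquad\lambda_i=\lceil q_{i-1}^{1/8}\rceil,\quad\theta_i=Bq_{i-1}^{-1/8}\quad(2\le i\le h).\]

\begin{obs}\label{obs:sync}
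If $B$ is large enough, the following hold for $1\le i\le h$.
\begin{itemize}
\item[(a)] In every codeword, at most $\theta_in$ symbols have load greater than $\lambda_i$.
\item[(b)] Let $b_1\le\cdots\le b_m$ and $b'_1\le\cdots\le b'_m$ be slots with $\Phi^{(i-1)}[b_a]=\Phi^{(i-1)}[b'_a]$ for all $a$. If no slot occurs more than $\lambda_i$ times among $b_1,\ldots,b_m$, then $b_a\ne b'_a$ for at most $\theta_in$ indices $a$.
\end{itemize}
\end{obs}
\begin{proof}
By Claim~\ref{claim:load}, the number in (a) is $O(n/\lambda_i^t)$. This suffices, because $\lambda_1^t\ge k$ and $\lambda_i^t\ge q_{i-1}^{1/8}$ for $i\ge2$. In (b), the pairs $(b_a,b'_a)$ with $b_a\ne b'_a$ form a chain of repeats of $\Phi^{(i-1)}$, and each pair arises from at most $\lambda_i$ indices. By Observation~\ref{obs:chain} there are at most $3\lambda_i\mu(\Phi^{(i-1)})$ such indices. Claim~\ref{claim:frame} and $kQ\le2n$ bound this by $\theta_in$.
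\end{proof}

Fix such a $B$. For $K$ large, all $\theta_i$ are at most $1$. Set
\begin{gather*}
g_i=\lceil4n/\sqrt{q_i}\rceil,\qquad J_i=\lceil\log(2/\theta_i)\rceil,\\
u_i=\ell-g_i-\lceil(2J_i+3)\theta_in\rceil,\qquad\Delta_i=\ell-(u_i-3g_i-t).
\end{gather*}

\begin{obs}\label{obs:loss}
If $K$ is large enough, then $\sum_{i=1}^h\Delta_i\log q_i\le\ell$.
\end{obs}
\begin{proof}
Since $q_i\le n$, we have $\Delta_i=O(n/\sqrt{q_i}+J_i\theta_in)$. By~\eqref{eq:q}, a sum of a fixed negative power of the $q_i$ is at most a constant times its first term. Hence
\[\sum_i\frac{n\log q_i}{\sqrt{q_i}}=O\big(nq_1^{-1/(2+\eta)}\big)=O\big(K^{-1/3}\ell\big).\]
Both $J_1$ and $\log q_1$ are $O(\log k)$. Also $(2/3-3\beta)(3/2+\eta)=1+\eta/6-\eta^2/3\ge1$. So~\eqref{eq:k} gives
\[J_1\theta_1n\log q_1=O\big(nk^{-2/3+3\beta}\big)=O\big(K^{-1/2}\ell\big).\]
For $i\ge2$, both $J_i$ and $\log q_i$ are $O(\log q_{i-1})$, and therefore
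\[\sum_{i\ge2}J_i\theta_in\log q_i=O\Big(n\sum_{i\ge2}q_{i-1}^{-1/16}\Big)=O\big(nq_*^{-1/16}\big)=O\big(K^{-1}\ell\big).\]
The total is $O(K^{-1/3}\ell)$.
\end{proof}

In particular $\Delta_i\le\ell$, and so $2g_i+t\le u_i<n$. We apply Claim~\ref{claim:ag} over $\F_{q_i}$ and choose
\[C_i=A_{u_i},\qquad Z_i=A_{2g_i+t}.\]
Part (d) of that claim gives the property of $Z_i$ required in Section~\ref{sec:construction}.

\begin{claim}\label{claim:main}
With these choices, the following hold.
\begin{itemize}
\item $M\ge(Q/2)^\ell$.
\item For distinct $x,x'\in[M]$, we have $L(S(x),S(x'))\le\ell$.
\end{itemize}
\end{claim}
\begin{proof}
We begin with the second item. Let $c^{(1)},\ldots,c^{(h)}$ and $c'^{(1)},\ldots,c'^{(h)}$ be the words chosen for $x$ and $x'$. Distinct cosets are disjoint, so there is a least $i$ with $c^{(i)}\ne c'^{(i)}$. For every symbol, its slots in the two encodings carry the same letter of $\Phi^{(i-1)}$.

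Take a common subsequence of $S(x)$ and $S(x')$. Discard the symbols whose load in the encoding of $x$ exceeds $\lambda_i$; there are at most $\theta_in$ of them. Along the remaining symbols, the slots are non-decreasing in both encodings. By Observation~\ref{obs:sync}(b), at most $\theta_in$ of these symbols occupy different slots in the two encodings. Each of the others satisfies $c^{(i)}[s]=c'^{(i)}[s]$, which holds for at most $u_i$ symbols by Claim~\ref{claim:ag}(a). So the subsequence has length at most $u_i+2\theta_in\le\ell$.

For the first item, Claim~\ref{claim:ag}(b) gives $\dim C_i-\dim Z_i\ge u_i-3g_i-t=\ell-\Delta_i$. By Observation~\ref{obs:loss},
\[\log M\ge\sum_i(\ell-\Delta_i)\log q_i\ge\ell\log Q-\ell.\qedhere\]
\end{proof}

Since $Q/2\ge\ell\kappa^{-1/2-\eta}/(8K)$, Claim~\ref{claim:main} gives the size and distance in Theorem~\ref{thm:main}, and it shows that $S$ is injective. The encoding time follows from Claims~\ref{claim:load}, \ref{claim:frame}, and~\ref{claim:ag}.

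To deduce Corollary~\ref{cor:gv}, apply the theorem with $\eta/2$ in place of $\eta$, and choose $\varepsilon\le1/3$ with $c\varepsilon^{-\eta/2}\ge2$. For $\ell\le\varepsilon n$ we get $M\ge2\ell^\ell\kappa^{-(1/2+\eta)\ell}$. It remains to note that $(\ell+1)!\le2\ell^\ell$ and $\binom n{\ell+1}\ge\binom n\ell\ge\kappa^\ell$.

\subsection{Explicit Construction of the Frame}\label{sec:frame}
Here we prove Claim~\ref{claim:frame}. We will repeatedly use the following fact. Suppose a string is a concatenation of blocks, none of which repeats a letter. Then a self-matching joins only distinct blocks, and the pairs of blocks that it joins form a chain. The repeats joining a given pair of blocks spell a common subsequence of those blocks.

We need three tools. The first is a derandomized form of the usual union bound for random strings (compare~\cite{APP13,HS21}).

\begin{obs}\label{obs:random}
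Given $N,R\ge1$, one can construct in $\poly(N,R)$ time a string $y\in[R]^N$ with $\mu(y)\le6N/\sqrt R$.
\end{obs}
\begin{proof}
Let $m=\lfloor3N/\sqrt R\rfloor+1$. A \emph{candidate} is a sequence of $m$ pairs $(i_a,j_a)$, strictly increasing in both coordinates, with $i_a<j_a$ for all $a$. Suppose the first $b$ letters of $y$ are fixed and the others are independent and uniform. Revealing the letters from left to right shows that a candidate is a self-matching with probability $\prod_a\omega(i_a,j_a)$. Here $\omega(i,j)$ is $1/R$ if $j\ge b$, and is the indicator of $y[i]=y[j]$ otherwise. The sum of these products over all candidates can be computed by dynamic programming. For $b=0$ it is at most $\binom Nm^2R^{-m}\le(3N/(m\sqrt R))^{2m}<1$.

Choose the letters one by one so that the sum never increases. In the end, no candidate is a self-matching. So every self-matching has fewer than $m$ pairs with $i<j$ and, by symmetry, fewer than $m$ pairs with $i>j$.
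\end{proof}

\begin{obs}\label{obs:lines}
For a prime power $p$, there are explicit permutations $\tau_j$ $(j\in\F_p)$ of a set of size $p^2$ such that $L(\tau_j,\tau_{j'})<2p$ for $j\ne j'$.
\end{obs}
\begin{proof}
Order $\F_p$ in any way, and let $\tau_j$ list the points $(a,b)\in\F_p^2$ in non-decreasing order of $a+jb$. The pair $(a+jb,a+j'b)$ determines the point, and along a common subsequence these pairs form a chain.
\end{proof}

The third tool is a version of the quadratic construction of~\cite{BBH09,BZ16}. Let $F$ be a field with $P^e$ elements, where $P$ is prime. Identify $F$ with $[P]^e$ through a basis, and order it lexicographically. Let $\mathcal P(F)$ be the set of the $|F|^3$ polynomials in $F[Y]$ of degree at most $2$. For $(j,\alpha)\in F^2$, define the \emph{plane}
\[H_{j,\alpha}=\{f\in\mathcal P(F):f(j)=\alpha\}=\{\alpha+v(Y-j)+a(Y-j)^2:v,a\in F\}.\]
Each polynomial lies in exactly $|F|$ planes. A listing of $H_{j,\alpha}$ is \emph{sorted} if the derivative $v=f'(j)$ is non-decreasing along it.

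\begin{obs}\label{obs:planes}
Sorted listings of two different planes have no common subsequence longer than $2^e$.
\end{obs}
\begin{proof}
Let the planes be $H_{j_1,\alpha_1}$ and $H_{j_2,\alpha_2}$. If $j_1=j_2$, they are disjoint. Otherwise, a polynomial $f$ in their intersection is determined by $v=f'(j_1)$, and
\[f'(j_1)+f'(j_2)=\zeta,\qquad\text{where }\zeta=2(\alpha_1-\alpha_2)/(j_1-j_2).\]
So both $v$ and $\zeta-v$ strictly increase along a common subsequence. Assign to $v$ the set of coordinates in which it exceeds $\zeta$. If $v_1<v_2$ are assigned the same set, then the first coordinate in which they differ shows that $\zeta-v_1>\zeta-v_2$. Hence each of the $2^e$ sets is used at most once.
\end{proof}

\paragraph{Rules for breaking ties.}
A sorted listing leaves the order of the coefficient $a$ free for each $v$. We next construct many ways of choosing these orders that are pairwise far apart.

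\begin{obs}\label{obs:rules}
Let $p=P^e$. There are explicit permutations $T_{b,v}$ of a set of size $p^6$, for $b\in[p^{24}]$ and $v\in[p^6]$, such that $\sum_vL(T_{b,v},T_{b',v})=O_e(p^8)$ whenever $b\ne b'$.
\end{obs}
\begin{proof}
Regard the $\tau_j$ of Observation~\ref{obs:lines} as permutations of $\F_{p^2}$. For $\mathbf j=(j_0,j_1,j_2)\in\F_{p^2}\times\F_p\times\F_p$, define a permutation $\sigma_{\mathbf j}$ of $\mathcal P(\F_{p^2})$ as follows. It lists the planes $H_{j_0,\alpha}$ with $\alpha$ in the order $\tau_{j_1}$. Each plane is sorted, and ties are broken by listing $a$ in the order $\tau_{j_2}$.

If $j_0\ne j'_0$, a common subsequence of $\sigma_{\mathbf j}$ and $\sigma_{\mathbf j'}$ passes through a chain of pairs of different planes. Observation~\ref{obs:planes} then gives $L(\sigma_{\mathbf j},\sigma_{\mathbf j'})\le2p^2\cdot2^{2e}$. If $j_0=j'_0$, the values of $\alpha$ that occur form a common subsequence of $\tau_{j_1}$ and $\tau_{j_1'}$. For each value of $\alpha$ and of the derivative, the values of $a$ form a common subsequence of $\tau_{j_2}$ and $\tau_{j_2'}$. So in this case
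\[L(\sigma_{\mathbf j},\sigma_{\mathbf j'})\le L(\tau_{j_1},\tau_{j'_1})\cdot p^2\cdot L(\tau_{j_2},\tau_{j'_2}).\]

Let $\varphi_b$ $(b\in[p^{24}])$ enumerate the polynomials over $\F_{p^2}$ of degree less than $12$. Let $\psi_b$ enumerate those over $\F_p$ of degree less than $24$. Identify $v\in[p^6]$ with $(v_0,v_1,v_2,v_3)\in\F_{p^2}\times\F_p\times\F_p\times[p^2]$, and put
\[T_{b,v}=\sigma_{(\varphi_b(v_0),\,\psi_b(v_1),\,\psi_b(v_2))}.\]
For $b\ne b'$ and uniform $v$, the three indices agree with probabilities at most $11/p^2$, $23/p$, and $23/p$. Since $v_0,v_1,v_2$ are independent, the mean of $L(T_{b,v},T_{b',v})$ is at most
\[2^{2e+1}p^2+\frac{11}{p^2}\cdot p^2\cdot\Big(2p+\frac{23}p\cdot p^2\Big)^2=O_e(p^2).\qedhere\]
\end{proof}

\paragraph{The colors.}
For a string $w$ over an alphabet $\Sigma$, put $\bar\mu(w)=\mu(w)\,|\Sigma|^{2/3}/|w|$.

\begin{obs}\label{obs:lift}
Let $p=P^e$, and let $w$ be a string over $p^{12}$ letters, each occurring $m\ge1$ times. One can construct in polynomial time a string $w^+$ over $p^{18}$ letters, each occurring $mp^6$ times, with $\bar\mu(w^+)=O_e(1+\bar\mu(w))$.
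\end{obs}
\begin{proof}
Let $F=\F_{p^6}$ and $N=|w|$. Identify the letters of $w$ with the planes of $\mathcal P(F)$, and regard the $T_{b,v}$ as permutations of $F$ indexed by $v\in F$. Take $y\in[p^{24}]^N$ from Observation~\ref{obs:random}, so that $\mu(y)\le6N/p^{12}$. To obtain $w^+$, replace each letter $w[i]$ by a block: the sorted listing of the plane $w[i]$ in which, for each $v$, the coefficient $a$ runs in the order $T_{y[i],v}$. Each element of $\mathcal P(F)$ then occurs $mp^6$ times.

Consider the chain of pairs of blocks $(i,j)$ joined by a self-matching of $w^+$.
\begin{itemize}
\item Fewer than $2N$ pairs have $w[i]\ne w[j]$. By Observation~\ref{obs:planes}, each contributes at most $2^{6e}$.
\item At most $3\mu(w)$ pairs have $w[i]=w[j]$ and $y[i]\ne y[j]$, by Observation~\ref{obs:chain}. Splitting the letters according to $v$ and using Observation~\ref{obs:rules}, we see that each contributes $O_e(p^8)$.
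\item At most $3\mu(y)$ pairs have $y[i]=y[j]$. Each contributes at most the block length $p^{12}$.
\end{itemize}
Thus $\mu(w^+)=O_e(N+p^8\mu(w))$. This is the assertion, because $\bar\mu(w^+)=\mu(w^+)/N$ and $\bar\mu(w)=p^8\mu(w)/N$.
\end{proof}

Fix an integer $D\ge1$ with $(2/3)^D\le\beta$. For $0\le i\le D$ put $k_i=P^{12\cdot3^i\cdot2^{D-i}}$, where $P$ is the least prime for which $k_D\ge k$. Then $k_{i+1}=k_i^{3/2}$, and $k_D=O_\beta(k)$ by Bertrand's postulate.

Start from any string over $k_0$ letters in which each letter occurs $\lceil Qk_0/k_D\rceil$ times. Trivially it has $\bar\mu\le k_0\le k_D^\beta$. Apply Observation~\ref{obs:lift} $D$ times; the exponents $e$ that arise depend only on $\beta$. We obtain a string over $k_D$ letters with $\bar\mu=O_\beta(k^\beta)$. Each letter occurs $\lceil Qk_0/k_D\rceil\cdot k_D/k_0$ times, which is between $Q$ and $Q+k_D=O_\beta(Q)$. So this string has $\mu=O_\beta(Qk^{1/3+\beta})$. Keep $k$ of its letters and $Q$ occurrences of each. The result is our color string $\Phi^{(0)}$.

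\paragraph{The addresses.}
Write $Q_i=q_1\cdots q_i$, with $Q_0=1$, and $N_i=Q/Q_i$. For each $i\ge1$, Observation~\ref{obs:lines} gives $\sqrt{q_i}$ permutations of $\F_{q_i}$. Take a string $y_i$ of length $N_i$ over $\sqrt{q_i}$ letters from Observation~\ref{obs:random}, and replace each letter by the corresponding permutation. Call the resulting string $w_i$. Separating pairs of unequal blocks from pairs of equal blocks, we get
\[\mu(w_i)\le2N_i\cdot2\sqrt{q_i}+3\mu(y_i)\,q_i\le22N_iq_i^{3/4}.\]
Define $z\in X^Q$ by letting the $i^{\text{th}}$ digit of $z[j]$ be $w_i[\lfloor j/Q_{i-1}\rfloor]$. Let $z^{(i)}$ keep only the first $i$ digits of each letter.

Call a set of the form $\{j:\lfloor j/Q_i\rfloor=b\}$ an \emph{$i$-interval}. Within an $i$-interval, the $i^{\text{th}}$ digit determines the $(i-1)$-interval, because each block of $w_i$ is a permutation. By induction, $z^{(i)}$ has no repeat within an $i$-interval. In particular, $z$ lists each address exactly once. It also follows that a repeat of $z^{(i)}$ joins two different $(i-1)$-intervals, whose indices form a repeat of $w_i$. By Observation~\ref{obs:chain},
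\[\mu(z^{(i)})\le3\mu(w_i)\,Q_{i-1}\le66\,Q\,q_i^{-1/4}.\]
Finally, form $\Phi$ by giving the $Q$ occurrences of each color in $\Phi^{(0)}$ the addresses $z[0],\ldots,z[Q-1]$, in this order. Splitting a self-matching by color gives $\mu(\Phi^{(i)})\le k\mu(z^{(i)})$. This proves Claim~\ref{claim:frame}.

\subsection{Explicit Construction of the Address Codes}\label{sec:ag}
Here we prove Claim~\ref{claim:ag}; see~\cite{Sti09} for the standard facts on function fields. Write $q=r^2$. The Garcia--Stichtenoth tower~\cite{GS96} consists of the fields $E_m=\F_q(x_1,\ldots,x_m)$, where
\[x_{i+1}^r+x_{i+1}=x_i^r/(x_i^{r-1}+1).\]
The genus of $E_m$ is at most $r^m$. The pole of $x_1$ is totally ramified, and we write $P_\infty$ for the place above it. The places $x_1=\alpha$ with $\alpha\in\F_q$ and $\alpha^r+\alpha\ne0$ split completely, giving $N=(r-1)r^m$ rational places. Shum et al.~\cite{SAKSD01} compute in $\poly(N)$ time a generator matrix of the code obtained by evaluating $\mathcal L(uP_\infty)$ at these places, for $u<N$.

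Consecutive values of $N$ differ by a factor $r$, which is too coarse for us, so we pass to an intermediate field. Take the least $m$ with $N\ge n$. Since $n\ge q$, we have $m\ge2$ and $N<rn$. In characteristic $2$, the extension $E_m/E_{m-1}$ is Galois with group $\{x_m\mapsto x_m+a:a\in\F_r\}$. This group has a subgroup $\Gamma$ with $n\le N/|\Gamma|<2n$. Let $E$ be its fixed field. The $\Gamma$-orbits of the $N$ places give $N/|\Gamma|$ rational places of $E$. By the Hurwitz formula, the genus of $E$ is at most
\[1+\frac{r^m}{|\Gamma|}\le1+\frac{2n}{r-1}\le g.\]
Let $P'$ be the rational place of $E$ below $P_\infty$. Define $A_u$ by evaluating $\mathcal L(uP')\subseteq E$ at a fixed set of $n$ of these $N/|\Gamma|$ places.

A nonzero function in $\mathcal L(uP')$ has at most $u$ zeros, which gives (a). Pole orders add under multiplication, which gives (c). The Riemann--Roch theorem gives (b). It also gives (d): if $u-(t+1)\ge2g-1$, then vanishing at $t+1$ given rational places lowers the dimension by exactly $t+1$.

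It remains to compute $A_u$. The space $\mathcal L(uP')$ consists of the $\Gamma$-invariant functions in the $\Gamma$-stable space $\mathcal L(u|\Gamma|P_\infty)$. Since $u|\Gamma|<N$, evaluation at the $N$ places is injective on the latter space. So the invariant functions correspond exactly to the codewords that are constant on $\Gamma$-orbits, and these are found by linear algebra.

\subsection{Comparison with the Construction of Goldenberg, Habib, and Karthik}\label{sec:compare}
As in~\cite{GW23,GHK24}, a permutation is specified by a sequence of codewords in the Hamming metric. As in~\cite{GHK24}, the distance is proved at the first stage where two sequences differ, and decoding proceeds stage by stage.

The stages themselves are different. In~\cite{GHK24}, one coordinate of a Hamming codeword selects a ground permutation for a group of $q$ symbols. That coordinate carries $O(\log q)$ bits, which costs a factor $q$ in the rate. Here every symbol has its own coordinate, and the task of keeping symbols out of order is left to the frame. This task is paid for essentially once, through the colors. Each stage then refines the colors for the next, so the remaining losses form the convergent sums in Observation~\ref{obs:loss}.

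\section{Efficient Decoding of the Code}
We now prove the last item of Theorem~\ref{thm:main}. We begin with the standard error-locator decoder for AG codes (see~\cite{Pel92}), in the form we need. For $W\subseteq[n]$, $y\in\F_q^W$, and $c\in\F_q^n$, the \emph{score} of $c$ is the number of coordinates in $W$ where $c$ agrees with $y$, minus the number where it disagrees.

\begin{obs}\label{obs:agdec}
In the setting of Claim~\ref{claim:ag}, given $W$, $y$, and $u$, at most one $c\in A_u$ has score greater than $u+g$. If it exists, it can be found in $\poly(n)$ time.
\end{obs}
\begin{proof}
Two such words would agree with each other in more than $u$ coordinates. Suppose $c$ has $e$ disagreements, so that $|W|-2e>u+g$. By linear algebra, find $\Lambda\in A_{e+g}\setminus\{0\}$ and $\Omega\in A_{u+e+g}$ with $\Lambda y=\Omega$ on $W$. A solution exists: as $\dim A_{e+g}>e$, we can let $\Lambda$ vanish at the disagreements and take $\Omega=\Lambda c$.

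For any solution, the word $\Lambda c-\Omega\in A_{u+e+g}$ has at least $|W|-e>u+e+g$ zeros, so it is zero. Hence $c$ agrees with $y$ on all coordinates of $W$ where $\Lambda$ is nonzero. There are at least $|W|-e-g>u$ of these, and they determine $c$. The algorithm tries every $e$ and checks the score of the result.
\end{proof}

Let $\rho$ be obtained from $\pi^*=S(x^*)$ by fewer than $n-\ell$ insertions and deletions. Equivalently,
\begin{equation}\label{eq:close}
2L(\pi^*,\rho)-|\rho|>\ell.
\end{equation}
In particular $|\rho|<2n$. Let $c^{(1)},\ldots,c^{(h)}$ be the words used to encode $x^*$.

\begin{claim}\label{claim:stage}
Given $\rho$ and $c^{(1)},\ldots,c^{(i-1)}$, one can compute in $\poly(n)$ time a list of at most $J_i+1$ words of $C_i$ that contains $c^{(i)}$.
\end{claim}
\begin{proof}
Give each position of $\rho$, holding a symbol $s$, the \emph{tag} $(s\bmod k,\,c^{(1)}[s],\ldots,c^{(i-1)}[s])$. An \emph{alignment} of a set of positions is a non-decreasing assignment of slots to them such that no slot is used more than $\lambda_i$ times, and each position receives a slot whose letter in $\Phi^{(i-1)}$ is its tag. Given a set $U$ of positions, we can find a largest subset of $U$ that has an alignment, together with the alignment. Indeed, this is a longest common subsequence of the tags of $U$ and the string $\Phi^{(i-1)}$ with each letter repeated $\lambda_i$ times.

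The algorithm is as follows. Let $U_0$ be the set of all positions of $\rho$. In round $j=1,\ldots,J_i$, align a largest possible subset of $U_{j-1}$, and let $U_j$ be the rest of $U_{j-1}$. For $0\le j\le J_i$, put $V_j=U_0\setminus U_j$, and let $W_j$ be the set of symbols that occur at exactly one position of $V_j$. For $s\in W_j$, let $y_j[s]$ be the $i^{\text{th}}$ digit of the slot assigned to that position. Apply Observation~\ref{obs:agdec} to each pair $(W_j,y_j)$ with $u=u_i$, and output the words found.

For the analysis, fix the positions in $\rho$ of a longest common subsequence with $\pi^*$. Let $G$ consist of those whose symbols have load at most $\lambda_i$ in the encoding of $x^*$. The true slots of these symbols form an alignment of $G$, and so of every subset of $G$. Define the \emph{excess} of a set of positions by $\ex(U)=|U\cap G|-|U\setminus G|$. By~\eqref{eq:close} and Observation~\ref{obs:sync}(a),
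\[\ex(U_0)=2|G|-|\rho|>\ell-2\theta_in.\]

If $\ex(U_{j-1})>0$, then round $j$ aligns at least $|U_{j-1}\cap G|>|U_{j-1}|/2$ positions. So either $\ex(U_j)\le0$ for some $j<J_i$, or $|U_{J_i}|\le2n/2^{J_i}\le\theta_in$. In both cases there is a $j\le J_i$ with $\ex(U_j)\le\theta_in$. For this $j$ we have $\ex(V_j)>\ell-3\theta_in$.

By Observation~\ref{obs:sync}(b), in each round at most $\theta_in$ positions of $G$ receive a slot other than their true one. Let $G'$ be the set of positions in $V_j\cap G$ that receive their true slot. Then
\[|G'|-|V_j\setminus G'|\ \ge\ \ex(V_j)-2J_i\theta_in\ >\ \ell-(2J_i+3)\theta_in\ \ge\ u_i+g_i.\]
The score of $c^{(i)}$ with respect to $y_j$ is at least the left side, as we check symbol by symbol. A symbol that occurs once in $V_j$ scores $1$ if its position is in $G'$, and at least $-1$ otherwise. A symbol that occurs more than once scores $0$, and at most one of its positions is in $G'$. Hence Observation~\ref{obs:agdec} finds $c^{(i)}$.
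\end{proof}

The decoder runs this algorithm for $i=1,\ldots,h$, branching on every word in every list. The bounds on the running time and the list size hold whether or not the earlier words are correct. The number of leaves is at most
\[\prod_i(J_i+1)\le\big(O(\log n)\big)^{\log\log n}=n^{o(1)},\]
and one leaf is $(c^{(1)},\ldots,c^{(h)})$. At each leaf, the decoder passes to cosets to obtain a message $x$, computes $S(x)$, and outputs $x$ if $2L(S(x),\rho)-|\rho|>\ell$. The message $x^*$ passes this test. If $x$ passes it too, then
\[L(S(x),\pi^*)\ge L(S(x),\rho)+L(\pi^*,\rho)-|\rho|>\ell,\]
and so $x=x^*$ by Claim~\ref{claim:main}. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}
We have given explicit, efficiently decodable Ulam codes that are within a factor $2^{O(n)}$ of the Singleton bound at every fixed relative distance, and that exceed the GV bound exponentially at relative distances near $1$.

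The main question we leave open is whether the exponent $1/2$ in Corollary~\ref{cor:gv} can be lowered to $0$. A better color string alone will not do this. Bukh and Zhou~\cite{BZ16} proved that every string of length $N$ over $k$ letters has two disjoint equal subsequences of length at least $3^{-4/3}k^{-2/3}N-(k/3)^{1/3}$. Thus $\mu(\Phi^{(0)})=\Omega(Qk^{1/3})$ for every frame with $Q\ge6$, and the conditions $\mu(\Phi^{(0)})\le\ell$ and $kQ\ge n$ force $Q=O(\ell\sqrt{\ell/n})$.

We have not optimized the constant $\varepsilon$ in Corollary~\ref{cor:gv}, and our argument does not show that explicit codes reach the GV bound at every relative distance. It would also be interesting to go below $\ell=n^{5/7}$, where the genus of the AG codes becomes comparable to $\ell$.

\end{document}
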